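# Linearization of holomorphic germs along an invariant manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a germ of biholomorphism of $\mathbb C^n$ fixing the origin and preserving a submanifold $M$, and let $F$ be the map induced on the normal bundle of $M$. Raissy proved that, at a quasi-Brjuno fixed point, $f$ is conjugate to $F$ whenever $F$ is linearizable. We impose a Brjuno condition only on the divisors transverse to $M$, and we determine all the maps $F$ for which every such $f$ is conjugate to $F$, when the fixed point is hyperbolic or neutral. At a saddle they are the time changes of diagonal linear maps, which need not be even formally linearizable. At a neutral point they are exactly the maps conjugate to a diagonal linear one. The necessity of these conditions is proved without any arithmetic hypothesis.

## 1. Introduction

Let $f$ be a germ of biholomorphism of $\mathbb C^n$ fixing the origin $O$, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\Lambda=\mathrm df_O$. The problem of conjugating $f$ to $\Lambda$ is governed by the *divisors* $\lambda^k-\lambda_i$, where $k\in\mathbb N^n$ and $|k|\ge2$. A vanishing divisor is a *resonance*. Let $\tilde\omega(m)$ be the least modulus of a non-zero divisor with $|k|\le m$. The *reduced Brjuno condition* is
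$$\sum_\nu2^{-\nu}\log\tilde\omega(2^{\nu+1})^{-1}<\infty .$$
If $\Lambda$ is diagonalizable and there are no resonances, it implies that $f$ is holomorphically linearizable [Br].

Suppose that $f$ preserves a germ of complex manifold $M$ of codimension $s\ge1$, and that $T_OM$ has a $\Lambda$-invariant complement. Choose coordinates $z=(x,y)\in\mathbb C^s\times\mathbb C^{n-s}$ in which $M=\{x=0\}$ and $\Lambda$ is block diagonal. We call $\lambda_1,\dots,\lambda_s$ the *normal* eigenvalues and the others *tangential*. The *normal part* of $f$ is its action on the normal bundle,
$$F(x,y)=(A(y)x,\ g(y)),\qquad g=f|_M .$$
Invertible germs of this form will be called *fibred*.

In [R1], $M$ is called *osculating* if its normal bundle has an invariant flat holomorphic connection. By [R1, Theorem 3.3], this means that $A$ can be made constant. The origin is a *quasi-Brjuno point of order $s$* if $\Lambda$ is diagonalizable, the reduced Brjuno condition holds, and every resonance $\lambda^k=\lambda_i$ is of one of two kinds:

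- $i\le s$, $k_1+\dots+k_s=1$ and $\lambda_{s+1}^{k_{s+1}}\cdots\lambda_n^{k_n}=1$;
- $i>s$ and $k_1+\dots+k_s=0$.

**Theorem 1.1** (Raissy [R1]). *At a quasi-Brjuno point of order $s$, the germ $f$ is holomorphically linearizable exactly when it has an osculating manifold of codimension $s$, with normal eigenvalues $\lambda_1,\dots,\lambda_s$, on which it is holomorphically linearizable.*

The convergence statement in this theorem is covered by a more general one.

**Theorem 1.2** (Rüssmann [Rü], Raissy [R2]). *A formally linearizable germ with diagonalizable linear part is holomorphically linearizable if the reduced Brjuno condition holds.*

Some linear parts with Jordan blocks are treated in [DG] and [MS]. In all these results the model is linear. Theorem 1.1, however, can be read as saying that $f$ is conjugate to its normal part, and this conclusion makes sense for any $F$. Nishimura [N] obtained it when $g$ is the identity and $A(0)$ is a non-resonant contraction, with $A$ not necessarily constant. Our aim is to find all the $F$ for which it holds.

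**Definition 1.1.** A pair $(k,i)$ with $|k|\ge2$ is *transverse* if $k_1+\dots+k_s\ge2$ and $i\le s$, or if $k_1+\dots+k_s\ge1$ and $i>s$. Put
$$\omega(m)=\min\bigl(\{1\}\cup\{|\lambda^k-\lambda_i| : (k,i)\text{ transverse},\ |k|\le m\}\bigr).$$
The *transverse Brjuno condition* is $\sum_\nu2^{-\nu}\log\omega(2^{\nu+1})^{-1}<\infty$.

Let $\mathcal V$ be the space of convergent series $\sum h_{k,i}z^ke_i$ involving only transverse pairs. The germs that preserve $M$ and have the same normal and linear parts as $F$ are the elements of $F+\mathcal V$. Taking normal and linear parts is a homomorphism. Hence $\mathcal G=\mathrm{id}+\mathcal V$ is a group, it is normalized by fibred germs, and $F+\mathcal V=F\circ\mathcal G$.

**Definition 1.2.** A fibred germ $F$ is *rigid* if for every $f\in F+\mathcal V$ there is $\psi\in\mathcal G$ with $f\circ\psi=\psi\circ F$.

**Definition 1.3.** A fibred germ is *orbitally linearizable* if a fibred change of coordinates brings it to the form
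$$F_i(z)=\lambda_i\,|\lambda_i|^{a(y)}z_i,\qquad i=1,\dots,n,\tag{1}$$
with $a$ holomorphic and $a(0)=0$.

Thus $F$ is a fixed rotation composed with the flow of $\sum\log|\lambda_i|\,z_i\partial_i$ at the variable time $1+a(y)$. This form is suggested by Moser's normal form [Mo] and by Brjuno's condition A for vector fields [Br], but here $a$ need not be a first integral.

**Definition 1.4.** The origin is *neutral* if $|\lambda_i|=1$ for all $i$. It is a *saddle* if $|\lambda_i|<1<|\lambda_j|$ for some $i,j$. A saddle may also have eigenvalues of modulus one.

Our main result is the following.

**Theorem 1.3.** *Let $F$ be a fibred germ.*

*(i) If $F$ is orbitally linearizable and the transverse Brjuno condition holds, then $F$ is rigid.*

*(ii) If $F$ is rigid and $O$ is neutral or a saddle, then $F$ is orbitally linearizable.*

*In particular, at a neutral point or a saddle satisfying the transverse Brjuno condition, $F$ is rigid if and only if it is orbitally linearizable.*

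Part (ii) assumes nothing on resonances, small divisors or Jordan blocks. The case $a=0$ of part (i) contains Theorem 1.1, as we shall see in Section 2.

**Example 1.4.** Let $n=3$, $s=1$, and
$$F(x,y_1,y_2)=\bigl(\lambda_1|\lambda_1|^{y_1y_2}x,\ 2^{1+y_1y_2}y_1,\ 2^{-1-y_1y_2}y_2\bigr),\qquad|\lambda_1|\neq1 .$$
Because of the resonant monomial $y_1y_2$, the manifold $M$ is not osculating and $g$ is not formally linearizable. Still, $F$ is rigid for almost every value of $\arg\lambda_1$, by Remark 2.2 below.

For normally attracting manifolds the answer is different. We say that $g$ is *stable* if every neighbourhood of $O$ in $M$ contains all the forward images of some smaller one.

**Theorem 1.5.** *Assume that $|\lambda_i|<1$ for $i\le s$ and $|\lambda_i|\le1$ for $i>s$. If $F$ is rigid, then $g$ is stable. The converse holds if $\inf_m\omega(m)>0$.*

Part (i) of Theorem 1.3 holds because a time change perturbs each divisor by a small fraction of its own size. For part (ii), we show that rigidity makes the spaces of orbit segments of $F$ pseudoconvex, uniformly in the length of the segments. Then $L^2$ extension on these spaces produces the coordinates in (1). The Ohsawa–Takegoshi theorem has been used in a related way by Koike and Takakura [KT], for pseudoconvex neighbourhoods in Ueda's theory.

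Section 2 compares the arithmetic conditions, and Section 3 deals with the linearized equation. Theorem 1.3(i) is proved in Section 4, Theorem 1.3(ii) in Sections 5 and 6, and Theorem 1.5 in Section 7. The last section compares the results with earlier ones and lists the cases left open.

We write $|z|=\max|z_i|$, $\Delta_r=\{|z|<r\}$ and $\|h\|_r=\sum|h_{k,i}|r^{|k|}$, and we use the same norm for scalar series. Products and exponentials of vectors are taken componentwise. We put $w_i=\log|\lambda_i|$, so that (1) reads $F(z)=\Lambda ze^{aw}$. We abbreviate plurisubharmonic to psh.

## 2. Transverse Brjuno condition vs reduced Brjuno condition

**Remark 2.1.** At a quasi-Brjuno point no transverse pair is resonant. Hence $\omega\ge\min(1,\tilde\omega)$, and the transverse Brjuno condition holds. If $M$ is osculating and $f|_M$ is linearizable, then $F$ can be brought to the form (1) with $a=0$. So Theorem 1.3(i) gives Theorem 1.1 with no restriction on the divisors that are not transverse. This linear case is close to what is proved in [R1], whose majorant estimates involve only transverse divisors.

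**Remark 2.2.** Fix the tangential eigenvalues and the moduli of the normal ones arbitrarily. For a transverse pair, the phase of $\lambda^k/\lambda_i$ is a constant times a non-trivial character of the arguments of the normal eigenvalues. By the Borel–Cantelli lemma, $\omega(m)\ge c\,m^{-n-1}$ for almost all these arguments. Thus the transverse condition puts no restriction on $g$.

## 3. The linearized equation

Put $B=(\mathrm dF)^{-1}$, $F^*X=B\,(X\circ F)$ and $L=1-F^*$. The operator $L$ preserves $\mathcal V$ and does not decrease the order of vanishing. On terms of lowest order it acts as $L_0=1-\Lambda^*$. The eigenvalues of $L_0$ are the numbers $1-\lambda^k/\lambda_i$ with $(k,i)$ transverse.

The next proof uses the argument with polynomial families of Il'yashenko [I] and Pérez-Marco [PM].

**Lemma 3.1.** *If $F$ is rigid, then no transverse pair is resonant and $L\colon\mathcal V\to\mathcal V$ is bijective. There are a constant $K$ and a polydisc around $O$ on which $R=L^{-1}$ satisfies*
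$$|R(z^ke_i)(z)|\le(K|z|/2)^{|k|}\quad\text{for all transverse }(k,i).\tag{2}$$

*Proof.* The Lie group of $m$-jets of $\mathcal G$ acts transitively, by conjugation, on the $m$-jets of $F+\mathcal V$. So the differential $X\mapsto-\mathrm dF\cdot LX$ of the orbit map is onto. Hence $L$ is invertible on $m$-jets for every $m$. Therefore there are no transverse resonances, and $R$ exists on formal series.

Fix $h\in\mathcal V$. For $t\in\mathbb C$, let $\psi_t\in\mathcal G$ solve $F\circ(\mathrm{id}+th)\circ\psi_t=\psi_t\circ F$. Solving degree by degree shows that each Taylor coefficient of degree $m$ of $\psi_t$ is a polynomial in $t$ of degree less than $m$. By Baire's theorem, these polynomials are bounded by $C^m$ on some disc. Their derivatives at $t=0$ are then bounded by $C'^m$. So $\dot\psi_0$ converges, and differentiating the equation gives $L\dot\psi_0=-h$.

Apply Baire's theorem again, in the Banach space $\{h\in\mathcal V:\|h\|_1<\infty\}$. It gives $C$ such that the coefficients of degree $m$ of $Rh$ are at most $C^m\|h\|_1$. Since $R(z^ke_i)$ has order $|k|$, (2) follows. $\square$

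We write $\ell_z(h)=Rh(z)$. By (2) and Cauchy's estimates, $Rh$ extends to the points $z$ of the polydisc in Lemma 3.1 with $K|z|\le t$ whenever $h\in\mathcal V$ is bounded on $\Delta_t$, and
$$|\ell_z(h)|\le n2^n\sup_{\Delta_t}|h| .\tag{3}$$

That Jordan blocks cause divergence goes back to [Y] and [DG]. We need the following version.

**Lemma 3.2.** *If $F$ is rigid and $O$ is neutral or a saddle, then $\Lambda$ is diagonalizable.*

*Proof.* By (2), every homogeneous $X\in\mathcal V$ satisfies
$$\sup_{\Delta_1}|X|\le C^{\deg X}\sup_{\Delta_1}|L_0X|.$$
If $\Lambda$ is not diagonalizable, there are independent linear forms $\xi,\eta$ with $\xi\circ\Lambda=\nu\xi$ and $\eta\circ\Lambda=\nu(\eta+\xi)$. Let $X_0\in\mathcal V$ be a normal eigenvector multiplied by the square of an eigenform in $x$.

By the hypothesis on $O$, we can choose an eigenform $\xi'$ and integers $0\le m'=O(m)$ with the following property: the eigenvalue $c_m$ of $\Lambda^*$ on $X_m=\xi^m\xi'^{\,m'}X_0$ has a logarithm bounded in $m$. Let $P$ be the Taylor polynomial of degree $m$ of $t\mapsto c_m^{-t}$, and put $X=P(\eta/\xi)X_m\in\mathcal V$. Then
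$$L_0X=Q(\eta/\xi)X_m,\qquad Q(t)=P(t)-c_mP(t+1),$$
and the coefficients of $Q$ are at most $C^m/m!$. But $|X|=|X_m|\ge C^{-m}$ at a fixed generic point of $\{\eta=0\}$. This is a contradiction for large $m$. $\square$

## 4. Holomorphic conjugation

In this section $F=\Lambda ze^{aw}$ and the transverse Brjuno condition holds. Then $F^{-1}=\Lambda^{-1}ze^{a'w}$ with $a'=-a\circ g^{-1}$. Let $H(z)=wz$, which we also regard as a derivation. We have
$$\mathrm dF\cdot X=\Lambda e^{aw}\bigl(X+(\mathrm da\cdot X)H\bigr),\qquad H(\xi\circ F)=(1+Ha)\,(H\xi)\circ F.\tag{4}$$

**Lemma 4.1.** *There are $r_*,C>0$ with the following property. For $r\le r_*$, $m\ge2$ and $h\in\mathcal V$, there is $X\in\mathcal V$ with $\operatorname{ord}X\ge\operatorname{ord}h$ such that*
$$LX=h+O(|z|^{m+1}),\qquad\|X\|_r+\|X\circ F\|_r\le C\omega(m)^{-2}\|h\|_r .$$

*Proof.* Put $TX=\Lambda^{-1}e^{-aw}X\circ F$ for vector series, and $T\xi=\xi\circ F$ for scalar series. To a monomial $\mu=z^ke_i$ attach the number $\nu=\lambda^k/\lambda_i$, and to $\mu=z^k$ attach $\nu=\lambda^k$. Then
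$$T\mu=\nu|\nu|^a\mu,\qquad T^{-1}\mu=\nu^{-1}|\nu|^{a'}\mu .$$
Choose $r_*$ so that $\|a\|_{r_*},\|a'\|_{r_*}\le1/2$.

*Step 1: inverting $1-T$.* If $|\nu|\le1$, put $P\mu=\mu$, $\nu_*=\nu$ and $a_*=a$. If $|\nu|>1$, put $P\mu=-T^{-1}\mu$, $\nu_*=\nu^{-1}$ and $a_*=-a'$. In both cases $(1-T)P\mu=(1-\nu_*|\nu_*|^{a_*})\mu$. Thus $(1-T)P=(1-S)D$, where
$$D\mu=(1-\nu_*)\mu,\qquad S\mu=\frac{\nu_*(|\nu_*|^{a_*}-1)}{1-\nu_*}\,\mu,$$
and $S\mu=0$ when $|\nu|=1$. If $|\nu_*|=e^{-t}$, then
$$\bigl\|\nu_*(|\nu_*|^{a_*}-1)\bigr\|_r\le e^{-t}(e^{t/2}-1)\le\tfrac12(1-e^{-t})\le\tfrac12|1-\nu_*| .$$
So $S$ has norm at most $1/2$. Likewise $P$ and $TP$ have norm at most $1$. All these operators multiply each monomial by a function. Hence they preserve $\mathcal V$ and the ideal $(x)$, and they do not decrease the order.

Let $R_mh$ be the result of applying $PD^{-1}$ to the Taylor polynomial of degree $m$ of $(1-S)^{-1}h$. For $h\in\mathcal V$ we get
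$$(1-T)R_mh=h+O(|z|^{m+1}),\qquad\|R_mh\|_r+\|TR_mh\|_r\le C\omega(m)^{-1}\|h\|_r .$$
The same holds for scalar $h\in(x)$, with $\omega(m+1)$ in place of $\omega(m)$, because $(k+e_1,1)$ is transverse when $z^k\in(x)$.

*Step 2: a convergent function $\eta$ with $\eta(O)=1$ and $(1+Ha)\,\eta\circ F=\eta$.* Write $(1-S)^{-1}a=a_0+a_1$, where $a_0$ collects the monomials with $|\nu|=1$. Then $Sa_0=0$ and $Ha_0=0$. So the formal series $\chi=PD^{-1}a_1$ satisfies $\chi-\chi\circ F=a-a_0$. Applying $H$ and using (4), we find that $\eta=1+H\chi$ solves the equation.

The series $\chi$ may diverge, but $H\chi$ converges. Indeed $\chi=\chi_--\chi_+\circ F^{-1}$, where $\chi_-$ and $\chi_+$ are the parts of $D^{-1}a_1$ with $|\nu|\le1$ and $|\nu|>1$. We have $H\mu=\pm t\mu$ and $t/|1-\nu_*|\le1+t=O(|k|)$, so $H\chi_\pm$ converge. Finally $H(\chi_+\circ F^{-1})=(1+Ha')(H\chi_+)\circ F^{-1}$ converges too.

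Shrink $r_*$ so that $\mathrm da$, $\eta^{\pm1}$ and $(1+Ha)^{\pm1}$ have finite norms.

*Step 3: the equation.* By (4), $LX=h$ is equivalent to
$$(1-T)X+(\mathrm da\cdot X)H=\tilde h,\qquad\tilde h=h+(\mathrm da\cdot h)H\in\mathcal V .$$
By Step 2, the left-hand side evaluated at $X=\xi H/\eta$ is $\eta^{-1}(1+Ha)\bigl((1-T)\xi\bigr)H$. It therefore suffices to take
$$X=X_0+\frac{\xi H}{\eta},\qquad X_0=R_m\tilde h,\qquad\xi=-R_{m-1}\Bigl(\frac{\eta\,\mathrm da\cdot X_0}{1+Ha}\Bigr).$$
Here $\mathrm da\cdot X_0\in(x)$ because $a$ depends only on $y$. The bounds follow from Step 1. $\square$

*Proof of Theorem 1.3(i).* We use Brjuno's scheme of doubling the order. We construct conjugates $f_\nu=F\circ(\mathrm{id}+h_\nu)$ of $f$, and radii $r_\nu$, such that $h_\nu\in\mathcal V$ has order greater than $m=2^\nu$ and $|h_\nu|\le r_\nu$ on $\Delta_{r_\nu}$. For $f_0=f$ it is enough to take $r_0$ small.

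Put $\tau=1/(8m)$. Define $\theta$ by $\theta^m=c\,\tau^{n+1}\omega(2m)^2$, where $c$ is a small constant, and let $r=\theta(1-\tau)r_\nu$. Cauchy's estimates give
$$\|h_\nu\|_r\le2n\theta^m\tau^{-n}r=2nc\,\omega(2m)^2\tau r .$$
By Lemma 4.1, choose $X$ with $LX=-h_\nu+O(|z|^{2m+1})$. Put
$$\psi_\nu=\mathrm{id}+X,\qquad\tilde\psi_\nu=F^{-1}\circ(F+X\circ F).$$
If $c$ is small enough, independently of $\nu$, the maps $\psi_\nu$, $\tilde\psi_\nu$ and $\mathrm{id}+h_\nu$ are within $\tau r/2$ of the identity on $\Delta_r$. By the contraction principle, $\tilde\psi_\nu^{-1}$ is defined on $\Delta_{(1-2\tau)r}$ and satisfies the same bound there.

For $f_{\nu+1}=\psi_\nu^{-1}\circ f_\nu\circ\psi_\nu$ we have
$$\mathrm{id}+h_{\nu+1}=\tilde\psi_\nu^{-1}\circ(\mathrm{id}+h_\nu)\circ\psi_\nu .$$
So $|h_{\nu+1}|\le r_{\nu+1}$ on $\Delta_{r_{\nu+1}}$, where $r_{\nu+1}=(1-4\tau)r$. Moreover $h_{\nu+1}=h_\nu+LX+O(|z|^{2m+1})$ has order greater than $2m$. This completes the construction.

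The transverse Brjuno condition gives $\sum\log(r_\nu/r_{\nu+1})<\infty$, so $r_\infty=\lim r_\nu>0$. The maps $\psi_0\circ\dots\circ\psi_\nu$ send $\Delta_{r_\infty}$ into $\Delta_{r_0}$, and their jets stabilize. Hence they converge to some $\psi\in\mathcal G$, and $f\circ\psi=\psi\circ F$. $\square$

## 5. Spaces of orbit segments

In this section and the next, $F$ is rigid and $\Lambda$ is diagonal. Enlarge $K$ so that $K>2$ and $K>|\lambda_i|^{\pm1}$ for all $i$. Put
$$\rho=3\sqrt n\,K^2,\qquad U=\Delta_{4K\rho},\qquad\delta=1/(4K^6).$$
Conjugating by a homothety does not change the constant in (2). So we may assume that (2) holds on $\Delta_{4K^2\rho}$, and that $F^{\pm1}$ are defined there and as $C^1$-close to $\Lambda^{\pm1}$ as we wish. In particular $|F^{\pm1}(z)|\le K|z|$. For polynomial $h\in\mathcal V$, the identities $LR=RL=1$ give
$$\ell_z(h)-B(z)\ell_{F(z)}(h)=h(z)\quad(z\in U),\qquad\ell_z(Lh)=h(z)\quad(z\in\Delta_1).\tag{5}$$
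Note that a polynomial in $\mathcal V$ can take arbitrary values at finitely many points outside $M$.

**Lemma 5.1.** *If $\zeta_0,\dots,\zeta_m\in U$ and $\zeta_{j+1}=F(\zeta_j)$, then $|\zeta_j|\le K\max(|\zeta_0|,|\zeta_m|)$ for all $j$.*

*Proof.* Suppose that $|\zeta_j|>t=K\max(|\zeta_0|,|\zeta_m|)$. After a perturbation, the points lie outside $M$. We may assume that $\zeta_0,\dots,\zeta_{m-1}$ are distinct: otherwise the orbit is periodic, and we keep one period.

Choose a polynomial $h\in\mathcal V$ that vanishes at all these points except $\zeta_j$. Choose a linear form $P$ with $P(\zeta_j)=1$ and $\sup_{\Delta_t}|P|<1$. Put $B_l=B(\zeta_0)\cdots B(\zeta_{l-1})$. By (5),
$$\ell_{\zeta_0}(P^\nu h)-B_m\ell_{\zeta_m}(P^\nu h)=B_jh(\zeta_j)\ne0 .$$
By (3), the left-hand side tends to $0$ as $\nu\to\infty$, a contradiction. $\square$

Fix $N\ge1$. A *segment* is a sequence $\sigma=(\zeta_j)_{j\in J}$ in $U$ with $\zeta_{j+1}=F(\zeta_j)$, indexed by an interval $J=J(\sigma)\subset\{0,\dots,N\}$, and maximal with these properties. Its *depth* is $d(\sigma)=\min_j|\zeta_j|$.

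Let $Z$ be the set of segments of depth less than $1$. The maps $\zeta_j\colon Z_j=\{|\zeta_j|<1\}\to\Delta_1$ are bijections. We use them as charts; the transition maps are iterates of $F$. All the charts contain the zero segment $o$.

Suppose that $\sigma_\nu\to\sigma$ in $Z_i$, that $j\in J(\sigma_\nu)$, and that $|\zeta_j(\sigma_\nu)|\le2\rho$. By Lemma 5.1, the points of $\sigma_\nu$ with index between $i$ and $j$ stay in a compact subset of $U$. Hence $j\in J(\sigma)$ and $\zeta_j(\sigma_\nu)\to\zeta_j(\sigma)$. It follows that $Z$ is a connected Hausdorff complex manifold, and that
$$\{\sigma:\ j\in J(\sigma),\ \zeta_j\in C\}\ \text{ is closed for every compact }C\subset\overline\Delta_{2\rho}.\tag{6}$$
In particular $d$ is continuous, and $\{d\le c\}$ is compact for $c<1$.

The next proposition is the key step. It says that $\min_j\log|\zeta_j|$ is psh up to an error that does not depend on $N$.

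**Proposition 5.2.** *There is a psh function $v^*$ on $Z$ such that $K^{-2}d\le e^{v^*}\le Kd$.*

*Proof.* Let $I(\sigma)\subset\mathbb C[z]$ be the product of the maximal ideals of the points $\zeta_j$, $j\in J(\sigma)$. For $\sigma\in Z_i$ and a polynomial $Q$, put
$$r(Q)=\limsup_{|k|\to\infty}|\ell_{\zeta_i}(Qz^ke_l)|^{1/|k|},$$
where $(k,l)$ runs over the transverse pairs. Equivalently, $r(Q)$ is the infimum of the $t$ such that $h\mapsto\ell_{\zeta_i}(Qh)$ is bounded, on polynomials in $\mathcal V$, for the supremum norm on $\Delta_t$. Hence
$$r(Q)\le K|\zeta_i|,\qquad r(Q+Q')\le\max(r(Q),r(Q')),\qquad r(PQ)\le r(Q).$$
The last inequality is an equality if $P$ has no zero on $\overline\Delta_K$, as one sees from (3) by expanding $1/P$. Define
$$v(\sigma)=\sup_{Q\in I(\sigma)}\log r(Q).$$
By the first identity in (5), this does not depend on the chart $Z_i$. Therefore $e^v\le Kd$.

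*The regularization is psh.* Fix $\sigma_0$, and let $J_0$ be the set of its indices with $|\zeta_j|\le K$. For $\sigma$ near $\sigma_0$ we have $J_0\subset J(\sigma)$. By (6), the other points of $\sigma$ lie outside $\overline\Delta_K$. The maximal ideal of such a point contains a polynomial with no zero on $\overline\Delta_K$, so these points do not affect $v$. Thus $v$ is the maximum of the finitely many numbers $\log r(Q_\alpha)$, where
$$Q_\alpha(z)=\prod_{j\in J_0}\bigl(z_{\alpha_j}-\zeta_j(\sigma)_{\alpha_j}\bigr),\qquad\alpha\in\{1,\dots,n\}^{J_0}.$$
The vectors $\ell_{\zeta_i(\sigma)}(Q_\alpha z^ke_l)$ are holomorphic in $\sigma$, and locally bounded by $CK^{|k|}$. So the upper semicontinuous regularization $v^*$ is psh, possibly identically $-\infty$, and $e^{v^*}\le Kd$.

*The lower bound.* Extend $\sigma$ by one more forward iterate, and call the new index set $J^+$. The segments for which the points $\zeta_j$, $j\in J^+$, are distinct and outside $M$ are dense in $Z$. Indeed, by Lemma 5.1, the points of $\Delta_1$ fixed by $F^q$, with orbit in $U$, form a closed analytic subset of $\Delta_1$. This subset is proper, since $\lambda_1^q=1$ would give a transverse resonance. By semicontinuity, it suffices to prove $e^v\ge K^{-2}d$ for these segments.

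Suppose that $e^{v(\sigma)}<t<K^{-2}d(\sigma)$, with $\sigma\in Z_i$. The points $\zeta_j$, $j\in J^+$, lie outside $\overline\Delta_{Kt}$. Choose a polynomial $P$ equal to $1$ at these points, with $|P|\le1/2$ on $\Delta_{Kt}$. Choose a polynomial $h\in\mathcal V$ with $h(\zeta_i)\neq0$ and $h(\zeta_j)=B(\zeta_j)h(\zeta_{j+1})$ for $j\in J$. Then
$$L(P^mh)=P^mh_1+\Bigl(\sum_{l<m}P^l(P\circ F)^{m-1-l}\Bigr)h_2,$$
where $h_1=Lh$ and $h_2=(P-P\circ F)F^*h$.

The elements $h_1,h_2\in\mathcal V$ are holomorphic on $U$ and vanish at the points of $\sigma$. These points are distinct and outside $M$. By Cartan's Theorem B, $h_1$ and $h_2$ are therefore finite sums of terms $Qh'$, with $Q\in I(\sigma)$ and $h'\in\mathcal V$ holomorphic on $U$.

The factors multiplying $h_1$ and $h_2$ tend to $0$ uniformly on $\Delta_t$. Since $r(Q)<t$ for $Q\in I(\sigma)$, we get $\ell_{\zeta_i}(L(P^mh))\to0$. But by (5) this vector equals $h(\zeta_i)\ne0$, a contradiction. $\square$

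**Lemma 5.3.** *There is a smooth strictly psh function on a neighbourhood of $\{d\le1/2\}$.*

*Proof.* Let $j$ be an index of $\sigma$ with $|\zeta_j|>K$. By Lemma 5.1, either $j$ precedes all the indices $i$ with $|\zeta_i|<1$, or it follows them all. Call $j$ *incoming* or *outgoing* accordingly. Both conditions are open.

Choose a smooth function $\chi$ with compact support in $\{K<|z|<2\rho\}$, which is psh near $\overline\Delta_\rho$ and strictly psh on $\Sigma=\{\rho/K\le|z|\le\rho\}$. A cut-off convex function of $\sum|z_i|^2$ will do. Let $\chi_j^+=\chi(\zeta_j)$ where $j$ is outgoing, and $\chi_j^+=0$ elsewhere. Define $\chi_j^-$ in the same way for incoming $j$. Let $\chi^0=\tilde\chi(\zeta_0)$, extended by zero, where $\tilde\chi$ has compact support in $\Delta_{2\rho}$ and equals $\sum|z_i|^2$ near $\overline\Delta_\rho$.

By (6), all these functions are smooth on $Z$. Each is strictly psh on a closed set, which we call its *good set*. For $\chi_j^\pm$ this is the set where $j$ has the right type and $\zeta_j\in\Sigma$. For $\chi^0$ it is $\{|\zeta_0|\le\rho\}$. Order the functions as
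$$\chi_0^+,\dots,\chi_N^+,\ \chi_N^-,\dots,\chi_0^-,\ \chi^0 .$$

An orbit cannot pass between $\Delta_1$ and $\{|z|>\rho\}$ without meeting $\Sigma$. So the Levi form of each function is non-negative outside the good sets of the preceding ones. The good sets also cover $Z$: outside the last one, the first point of the segment is incoming and has norm greater than $\rho$. Now add the functions one at a time, each with a sufficiently small positive coefficient. The sum is strictly psh on the compact set $\{d\le1/2\}$. $\square$

By a theorem of Elencwajg [E], a relatively compact, locally pseudoconvex open set in a complex manifold is Stein if there is a strictly psh function near its closure. Hence $Y_1=\{e^{v^*}<1/(2K^2)\}$ is Stein. Put $u=v^*+\log(4K^5)$, and let $Y$ be the component of $\{u<0\}$ containing $o$. Then
$$Y\text{ is Stein},\qquad\{d<\delta\}\subset Y\Subset Y_1,\qquad d\le e^u\le d/\delta.\tag{7}$$

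## 6. Rigid germs are orbitally linearizable

Assume now that $O$ is neutral or a saddle. Constants $C$ do not depend on $N$. We use the following form of the Ohsawa–Takegoshi theorem. It is the case $c\equiv1$ of the concavity theorem [GM, Theorem 1.1], applied between $0$ and $t$. For an $n$-form $\alpha$, we denote by $|\alpha|^2$ the associated volume form.

**Theorem 6.1** (Guan–Mi). *Let $\psi<0$ and $\varphi$ be psh functions on a Stein manifold $Y$ of dimension $n$. Let $t>0$, and let $\alpha$ be a holomorphic $n$-form on $\{\psi<-t\}$ with $|\alpha|^2e^{-\varphi}$ integrable. Then there is a holomorphic $n$-form $\alpha'$ on $Y$ such that $|\alpha'-\alpha|^2e^{-\varphi-\psi}$ is integrable near each point of $\{\psi=-\infty\}$, and*
$$\int_Y|\alpha'|^2e^{-\varphi}\le e^t\int_{\{\psi<-t\}}|\alpha|^2e^{-\varphi}.$$

Put $W=\sum w_i$ and $b=\log(\det\mathrm dF/\det\Lambda)$, with $b(O)=0$. Put also
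$$\Gamma=64K^2,\qquad V=\{z:\ \delta/\Gamma<|z_i|<\delta\text{ for all }i\}.$$
We shall use each of the next two facts twice.

(a) *At a saddle, a segment has at most $C$ points in $V$.* Between two such points the orbit stays in $\Delta_K$, by Lemma 5.1. Fix $l$ with $|\lambda_l|>1$. If $F$ is close enough to $\Lambda$, then $|F_l(z)|\ge\frac12(1+|\lambda_l|)|z_l|$ for all $z\in\Delta_K$ with $|z_l|\ge\delta/\Gamma$. This bounds the time between the two points.

(b) *Averaging.* Let $\mathcal T$ be composition with $F$ followed by multiplication by a fixed holomorphic function. Suppose that for every $N$ we have holomorphic functions $\phi_0,\dots,\phi_N$ on a fixed domain, with $\mathcal T\phi_{j+1}=\phi_j$ where defined, and $\sum_j\sup|\phi_j|\le CN$. Choose $j_0\le N/3$ and $j_1\ge2N/3$ for which $\sup|\phi_j|\le3C$. The mean $\bar\phi$ of the $\phi_j$ with $j_0<j\le j_1$ is bounded independently of $N$, and
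$$\mathcal T\bar\phi-\bar\phi=\frac{\phi_{j_0}-\phi_{j_1}}{j_1-j_0}.$$
So a subsequence of these means converges to a solution of $\mathcal T\phi=\phi$.

**Lemma 6.2.** *Let $k\in\mathbb N^n$ and $\kappa\in[1,2]$ satisfy $\langle k,w\rangle+\kappa W=0$. Then there is a holomorphic germ $\phi^{(k)}=z^k+O(|z|^{|k|+1})$ with*
$$e^{\kappa b}\,\phi^{(k)}\circ F=\lambda^k\phi^{(k)} .$$

*Proof.* The functions $c_{ij}=\sum_{i\le l<j}b(\zeta_l)$ on $Z_i\cap Z_j$ form a cocycle. Since $Y_1$ is Stein, $c_{ij}=c_i-c_j$, with $c_j$ holomorphic on $Z_j\cap Y_1$ and $c_j(o)=0$. Let $\mathrm d\zeta_j$ be the standard $n$-form of the $j$-th chart. Then
$$\Omega=(\det\Lambda)^{-j}e^{c_j}\mathrm d\zeta_j$$
defines a nowhere vanishing holomorphic $n$-form on $Y_1$.

Put $p=2/\kappa\in[1,2]$. Call $\Phi\in\mathcal O(Y)$ *admissible* if $\Phi=\zeta_0^k+O(|\zeta_0|^{|k|+1})$ at $o$ and $\int_Y|\Phi|^p|\Omega|^2<\infty$. Admissible functions exist because $Y\Subset Y_1$. Let $\mu$ be the infimum of these integrals. We claim that
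$$\mu\le A_N:=C\int_{D_N}|z^k|^p,\qquad D_N=\bigcup_{j=0}^N\Lambda^{-j}\Delta_1.\tag{8}$$

We pass from $L^2$ to $L^p$ as in [BP]. Let $\Phi$ be admissible, and apply Theorem 6.1 with
$$\alpha=\Phi\Omega,\qquad\varphi=(2-p)\log|\Phi|,\qquad\psi=(p|k|+2n)u .$$
Put $\varepsilon=e^{-t/(p|k|+2n)}$. For large $t$, (7) gives
$$\{\psi<-t\}\subset\{d<\varepsilon\}\subset\{\zeta_0\in2\varepsilon D_N\}.$$
By homogeneity, for large $t$ we obtain $\alpha'=\Phi'\Omega$ with $\int_Y|\Phi'|^2|\Phi|^{p-2}|\Omega|^2\le A_N$.

Moreover $|\Phi'-\Phi|^2|\zeta_0|^{-2|k|-2n}$ is integrable near $o$, so $\Phi'$ has the prescribed jet. Hölder's inequality gives
$$\mu\le\int_Y|\Phi'|^p|\Omega|^2\le A_N^{p/2}\Bigl(\int_Y|\Phi|^p|\Omega|^2\Bigr)^{1-p/2}.$$
Taking the infimum over $\Phi$ proves (8).

Take an admissible $\Phi$ whose integral is at most $2A_N$. Regard $\phi_j=\lambda^{jk}e^{\kappa c_j}\Phi$ as a function of $\zeta_j\in\Delta_\delta$. Then
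$$\phi_j=z^k+O(|z|^{|k|+1}),\qquad e^{\kappa b}\phi_{j+1}\circ F=\lambda^k\phi_j .$$
The hypothesis says that $|\lambda^k|^p|\det\Lambda|^2=1$. Hence $|\phi_j|^p|\mathrm d\zeta_j|^2=|\Phi|^p|\Omega|^2$, and $A_N\le CN$.

In the neutral case $D_N=\Delta_1$, so even $A_N\le C$. Using this bound, or (a) in the saddle case, we get $\sum_j\int_V|\phi_j|^p\le CN$. Since $p\geq1$, Cauchy's formula gives $\sum_j\sup_{\Delta_{\delta/2}}|\phi_j|\le CN$. Now (b) yields $\phi^{(k)}$. $\square$

At a saddle we first obtain the form (1) on a cone. Put
$$\mathcal C(\gamma,r)=\{z:\ 0<|z|<r,\ |z_i|>|z|/\gamma\text{ for all }i\}.$$
On each such cone, near $O$, we can write $F(z)=\Lambda ze^{G(z)}$ with $G=O(|z|)$.

**Lemma 6.3.** *At a saddle there is a holomorphic map $\theta\colon\mathcal C(16K^2,r)\to\mathbb C^n$, for some $r>0$, such that $\theta=O(|z|)$ and $\theta\circ F-\theta+G$ takes its values in $\mathbb Cw$.*

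*Proof. Case 1: $W\ne0$.* Consider the $k\in\mathbb N^n$ with $-\langle k,w\rangle/W\in[1,2]$. We claim that they span $\mathbb R^n$.

At a saddle, the vectors $\beta\in w^\perp$ with positive entries span $w^\perp$. Round a large multiple of such a $\beta$ to an integer vector, and add a suitable bounded integer multiple of $\mathbf 1=(1,\dots,1)$. The result is one of our $k$. So their span contains $w^\perp$. None of them lies in $w^\perp$, which proves the claim.

Choose a basis among these $k$, and define $\theta$ by $\langle k,\theta\rangle=\log(\phi^{(k)}/z^k)$ for $k$ in this basis. Lemma 6.2 gives
$$\langle k,\theta\circ F-\theta+G\rangle=-\kappa b=\langle k,w\rangle b/W .$$
Hence $\theta\circ F-\theta+G=(b/W)w$.

*Case 2: $W=0$.* It suffices to find functions $\theta_\beta=O(|z|)$ with
$$\theta_\beta\circ F-\theta_\beta+\langle\beta,G\rangle=0\tag{9}$$
for $\beta$ in a basis of $w^\perp$. Lemma 6.2 applies with $\kappa=1$ to $k=0$ and to $k=\mathbf 1$. The germ $\pi=\phi^{(\mathbf 1)}/\phi^{(0)}$ has leading term $z_1\cdots z_n$ and satisfies $\pi\circ F=(\det\Lambda)\pi$. This solves (9) for $\beta=\mathbf 1$. It remains to treat real $\beta\in w^\perp$ with $\sum\beta_i=0$.

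Put $C_1=4(\Gamma/\delta)^n$ and $\Gamma'=2K^nC_1$. After a further homothety, we may assume that $|\pi-z_1\cdots z_n|\le|z|^n/\Gamma'$ on $U$, and that $G$ is defined on $\mathcal C(\Gamma',4K\rho)$. We construct $Z$, $Y$, $u$ and $\Omega$ in these coordinates.

The formula $\Pi=(\det\Lambda)^{-j}\pi(\zeta_j)$ defines a holomorphic function on $Z$, of order $n$ at $o$. Blow up $Y$ at $o$, and remove the strict transform of $\{\Pi=0\}$. The result is Stein: if $h_1,\dots,h_q\in\mathcal O(Y)$ generate the $n$-th power of the ideal sheaf of $o$, the quotients $h_l/\Pi$ embed it as a closed submanifold of $Y\times\mathbb C^q$.

The function $nu-\log|\Pi|$ is locally bounded on this manifold, so it extends as a psh function across the exceptional divisor $E$. Hence
$$Y'=\{nu-\log|\Pi|<\log C_1\}$$
is Stein. By (7), it is covered by the open sets $Y'_j=Y'\cap\{|\zeta_j|^n/|\Pi|<C_1\}$. Each $Y'_j$ contains the cone $\{\zeta_j\in\mathcal C(\Gamma,\delta)\}$, together with the points of $E$ given by the directions of this cone.

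On $Y_i'\cap Y_j'$, Lemma 5.1 gives $|\zeta_l|^n/|\pi(\zeta_l)|<K^nC_1$ for $i\le l\le j$. Outside $E$, these points therefore lie in $\mathcal C(\Gamma',4K\rho)$. So
$$c'_{ij}=\sum_{i\le l<j}\bigl(b+\langle\beta,G\rangle\bigr)(\zeta_l)$$
is a holomorphic cocycle, and it vanishes on $E$. Call a *section* a family $\phi_j\in\mathcal O(Y'_j)$ with $\phi_i=e^{c'_{ij}}\phi_j$. Since $W=\langle\beta,w\rangle=0$, the measure
$$|\phi_j|^2\,|\zeta_j^\beta|^2\,|\mathrm d\zeta_j|^2\tag{10}$$
does not depend on $j$.

Write $c'_{ij}=c'_i-c'_j$ on the Stein manifold $Y'$. Then sections correspond to functions $\Phi=e^{-c'_j}\phi_j$, and (10) becomes $|\Phi\Omega|^2e^{-\varphi}$. The weight $\varphi$ is pluriharmonic on all of $Y'$, because $\sum\beta_i=0$.

If $\varepsilon$ is small enough, depending on $N$, the sum defining $c'_{0j}$ makes sense on $Y'_j\cap\{e^u<\varepsilon\}$ and is uniformly small there. So $\phi_j=e^{-c'_{0j}}$ is a section over $\{e^u<\varepsilon\}$, equal to $1$ on $E$. Computing at the index that realizes the depth, we see that its mass (10) is at most $CN\varepsilon^{2n}$.

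Apply Theorem 6.1 with $\psi=2nu$. We obtain a form on $Y'$ that differs from $\Phi\Omega$ by a form vanishing to order at least $n$ along $E$. The pull-back of $\Omega$ vanishes to order exactly $n-1$ along $E$, and nowhere else. So we have a section over all of $Y'$, equal to $1$ on $E$, of mass at most $CN$.

By (a), $\sum_j\int_V|\phi_j|^2\le CN$. The maximum principle on lines through $O$ then gives $\sum_j\sup|\phi_j|\le CN$ on $\mathcal C(16K^2,\delta/2)$. By (b) and Schwarz's lemma, there is $\phi=1+O(|z|)$ on this cone with $e^{b+\langle\beta,G\rangle}\phi\circ F=\phi$. Then $\theta_\beta=\log(\phi/\phi^{(0)})$ solves (9). $\square$

The map $\theta$ is only a Laurent series. The next lemma removes the negative powers.

**Lemma 6.4.** *At a saddle there are a germ of biholomorphism $\Psi$ tangent to the identity, and a holomorphic germ $a$ with $a(O)=0$, such that $\Psi^{-1}\circ F\circ\Psi(z)=\Lambda ze^{a(z)w}$.*

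*Proof.* Near $O$, the map $ze^{\theta(z)}$ has an inverse $\Theta(z)=ze^{\vartheta(z)}$ on the cone with $\gamma=8K^2$, and $\vartheta=O(|z|)$. By Lemma 6.3,
$$F\circ\Theta(z)=\Theta(\Lambda ze^{a_1(z)w})$$
near $O$ on the cone with $\gamma=2$, where $a_1=O(|z|)$. After a homothety, $\vartheta$ is as small as we wish on $\mathcal C(8K^2,4)$.

Let $\mathcal A$ be the Banach algebra of Laurent series $\sum c_qz^q$, over $q\in\mathbb Z^n$ with $\sum q_i\ge1$, with the norm
$$\sum_q|c_q|\sup_{\mathcal C(2K^2,1)}|z^q| .$$
By Cauchy's estimates, the term of index $q$ in $\vartheta$ has norm at most $2^{-\sum|q_i|}\sup|\vartheta|$. So $\xi\mapsto\vartheta(ze^\xi)$ is holomorphic and arbitrarily small on the ball of radius $1/2$ of $\mathcal A^n$. Write
$$\Theta(ze^\xi)=z(1+\Xi),\qquad\Xi=\exp\bigl(\xi+\vartheta(ze^\xi)\bigr)-1 .$$

Let $P_q$ be the span of the $e_i$ such that $q+e_i\in\mathbb N^n$. Put $N_q=\mathbb C^n$ if $\lambda^q=1$, and $N_q=\mathbb Cw$ otherwise. Choose decompositions
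$$\mathbb C^n=P_q\oplus S_q\oplus T_q,\qquad S_q\subset N_q,\qquad P_q\oplus S_q=P_q+N_q .$$
Finitely many decompositions suffice, so we obtain a topological direct sum $\mathcal A^n=P\oplus S\oplus T$.

On a small fixed ball, $\Xi-\xi$ has a small Lipschitz constant, and its value at $\xi=0$ is arbitrarily small. By the contraction principle, there is a small $\xi\in S$ for which $\Xi$ has no component in $S$. Put $\Psi=z(1+\Xi)$.

We have $\xi=\xi_0+\chi w$, where $\chi\in\mathcal A$ and $\xi_0$ contains only monomials with $\lambda^q=1$. For these monomials $\langle q,w\rangle=0$, so $\xi_0(\Lambda ze^{\tau w})=\xi_0(z)$. On the cone with $\gamma=3/2$, near $O$, the implicit equation
$$a(z)+\chi(\Lambda ze^{a(z)w})=\chi(z)+a_1(ze^{\xi(z)})$$
has a holomorphic solution $a=O(|z|)$. With this choice,
$$F\circ\Psi(z)=\Psi(\Lambda ze^{a(z)w}).\tag{11}$$

We now show, by induction on $m=\sum q_i$, that $\Xi_q\in P_q$, and that $a_q=0$ unless $q\in\mathbb N^n$. Compare the terms of degree $m+1$ in (11). By the inductive hypothesis, the coefficients of lower degree contribute only polynomials. Hence
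$$(1-\lambda^q)\Xi_q-a_qw\in P_q .$$
It follows that $\Xi_q\in P_q+N_q$, whether or not $\lambda^q=1$. Since $\Xi_q$ has no component in $S_q$, it lies in $P_q$. Therefore $a_qw\in P_q$.

If $q\notin\mathbb N^n$, then $P_q$ is zero or a coordinate line. Since $w$ has at least two non-zero entries, $a_q=0$. This completes the induction.

So $\Psi$ and $a$ are power series. They converge on a torus, hence near $O$. $\square$

*Proof of Theorem 1.3(ii).* By Lemma 3.2 we may assume that $\Lambda$ is diagonal. There are then coordinates $\gamma_i=z_i+O(|z|^2)$, and a germ $a$ vanishing at $O$, with
$$\gamma_i\circ F=\lambda_ie^{w_ia}\gamma_i.\tag{12}$$
At a saddle they are given by Lemma 6.4. At a neutral point we take $a=0$ and $\gamma_i=\phi^{(e_i)}/\phi^{(0)}$, using Lemma 6.2 with $\kappa=1$.

It remains to make the change of coordinates fibred. Fix $i\le s$. Expand $\gamma_i|_M$ in the coordinates $\gamma_{s+1},\dots,\gamma_n$ of $M$, and let $r_i$ be the sum of the terms with $\lambda^k=\lambda_i$. Each such term satisfies (12), so $\gamma_i-r_i(\gamma_{s+1},\dots,\gamma_n)$ does too. This function vanishes on $M$: otherwise (12) would force the lowest terms of its restriction to be resonant.

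So we may assume that $\gamma$ preserves $M$. Taking normal parts in (12), we obtain a fibred conjugation of $F$ to a map of the form (1). $\square$

## 7. Normally attracting manifolds

*Proof of Theorem 1.5.* Suppose first that $F$ is rigid. After a linear change in $x$, we have $|A(y)x|\le\theta|x|$ for small $y$, with $\theta<1$. Fix a small $r>0$ and put $r'=r/K$. Let $D'\subset D$ be the polydiscs of radii $r'$ and $r$ in $M$. We prove that $g^m(D')\subset D$ for all $m$.

For $\varphi\in\mathcal O(D)$, put
$$h=\varphi(y)\,\frac{x_1^2}{r-x_1}\,e_1 .$$
By (3), $X=Rh$ is holomorphic on $\Delta_{r'}$. For every $m$ we have
$$X=\sum_{j<m}(F^*)^jh+(F^*)^mX.\tag{13}$$

The spectral radius of $\mathrm dg_O$ is at most $1$. So for each $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for every $m$, (13) extends $X$ meromorphically to the polydisc
$$\{|x|<r'\theta^{-m},\ |y|<c_\varepsilon e^{-\varepsilon m}\}.$$
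Together with $\Delta_{r'}$, these polydiscs form a complete Reinhardt domain. Its logarithmically convex hull contains $\mathbb C^s\times D'$. Meromorphic functions on a domain of $\mathbb C^n$ extend to its envelope of holomorphy [KS]. Hence $X$ is meromorphic on $\mathbb C^s\times D'$. By (13), $X-h$ is holomorphic near $z^*=(r,0,\dots,0)$.

Assume that $g^j(D')\subset D$ for $j<m$. Then $F^m$ is holomorphic on $\mathbb C^s\times D'$, and
$$X_m=\mathrm dF^m\cdot\Bigl(X-\sum_{j<m}(F^*)^jh\Bigr)$$
is meromorphic there. Near $\{y=0\}$ it equals $X\circ F^m$.

The hypersurface $\Sigma=\{(F^m)_1=r\}$ is an affine bundle over $D'$, so it is smooth and connected. The first component of $(r-(F^m)_1)X_m$ is holomorphic near the point $F^{-m}(z^*)\in\Sigma$. Its restriction to $\Sigma$ equals $r^2\varphi(g^m(y))$ near that point. So $\varphi\circ g^m$ extends meromorphically to $\Sigma$.

If $g^m(D')\not\subset D$, some component $(g^m)_i$ takes a value $c$ with $|c|=r$. The choice $\varphi=\exp(1/(y_i-c))$ then gives an essential singularity on $\Sigma$, a contradiction. So $g$ is stable.

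The converse is a contraction argument of the classical kind. Let $g$ be stable. Then $\mathrm dg_O$ is power bounded, so its eigenvalues of modulus one are semisimple. If $z_i$ is a corresponding eigenform, the Cesàro means of $\lambda_i^{-m}z_i\circ g^m$ accumulate at an eigenfunction with linear part $z_i$. So we may assume that $F_i=\lambda_iz_i$ whenever $|\lambda_i|=1$.

Let $f\in F+\mathcal V$, and put $\Lambda_0=\operatorname{Diag}(\lambda_1,\dots,\lambda_n)$. After a block diagonal linear change in the other coordinates and a homothety, $\hat f=f-\Lambda_0$ and $\hat F=F-\Lambda_0$ have $\|\cdot\|_3$-norm at most $\varepsilon$. For $\psi=\mathrm{id}+X$, the conjugacy equation is
$$X\circ F-\Lambda_0X=\hat f\circ(\mathrm{id}+X)-\hat F .$$

Work in the Banach space $\{X\in\mathcal V:\|X\|_1<\infty\}$. The operator $X\mapsto X\circ\Lambda_0-\Lambda_0X$ has a bounded inverse, since $\inf\omega>0$. Let $\theta<1$ now bound the moduli of the contracting eigenvalues. If $z^k$ has degree $l$ in the contracting coordinates, then
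$$\|z^k\circ F-\lambda^kz^k\|_1\le l\varepsilon(\theta+\varepsilon)^{l-1}\le C\varepsilon .$$
So the operator on the left of the equation has a uniformly bounded inverse for small $\varepsilon$. The right-hand side lies in $\mathcal V$, and on the unit ball its size and Lipschitz constant are $O(\varepsilon)$. The contraction principle gives $X$. $\square$

## 8. Final remarks

At a neutral point the map (1) is linear. So, under the transverse Brjuno condition, Theorem 1.3 says that $F$ is rigid if and only if $\Lambda$ is diagonalizable, $M$ is osculating and $g$ is holomorphically linearizable. The geometric hypotheses of Theorem 1.1 are therefore necessary even for the weaker conclusion that every $f$ is conjugate to its normal part. For instance, if $g$ is any non-linearizable neutral germ and $|\lambda_1|=1$, then $(\lambda_1x,g(y))$ is not rigid.

At a saddle, Example 1.4 shows that $M$ need not be osculating and $g$ need not be linearizable. Suppose, however, that $F$ is rigid, $A$ is constant and diagonal, and $|\lambda_1|\ne1$. The coefficient $c(y)$ of $x_1$ in the fibred solution $\gamma_1$ of (12) satisfies $c\circ g=e^{w_1a}c$. So the functions $\gamma_ic^{-w_i/w_1}$ linearize $F$. In this situation too, the linearizability of $g$ is forced.

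Theorem 1.5 contains the local form of Nishimura's theorem [N], which is the case $g=\mathrm{id}$. Under the hypotheses on the moduli in Theorem 1.5, the condition $\inf\omega>0$ holds in either of the following cases:

- $|\lambda^k|\neq|\lambda_i|$ for all transverse pairs;
- there are no transverse resonances, and all eigenvalues of modulus one are roots of unity.

Since $F$ is rigid if and only if $F^{-1}$ is, Theorems 1.3 and 1.5 decide rigidity at every hyperbolic or neutral fixed point that satisfies the transverse Brjuno condition.

The classification is not complete when the spectrum lies in the closed unit disc and meets both the circle and the open disc, or when the same is true of $F^{-1}$. For such spectra we have a criterion only if the normal eigenvalues are off the circle and the transverse divisors are bounded away from zero. We also do not claim that the transverse Brjuno condition is necessary in Theorem 1.3(i).
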